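# Flow-spines and contact structures beyond positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishii, Ishikawa, Koda and Naoe showed that a positive flow-spine of a closed oriented 3-manifold supports a unique contact structure up to isotopy. We replace positivity by a strictly weaker condition, the solvability of a finite system of linear inequalities, and we strengthen the conclusion. The main tool is a rigidity theorem: a positive contact structure transverse to a Reeb flow of $\xi$ is isotopic to $\xi$. We also show that uniqueness fails for general flow-spines. One flow-spine can support both a tight and an overtwisted structure, or arbitrarily many tight ones.

## 1. Introduction

Throughout, $M$ is a closed, connected, oriented 3-manifold. Contact structures are cooriented and positive, and $R_\alpha$ is the Reeb field of a contact form $\alpha$. A flow-spine $P$ *supports* $\xi$ if it carries $R_\alpha$ for some contact form $\alpha$ of $\xi$. It is *positive* (resp. *negative*) if it has a vertex and all its vertices are of $\ell$-type (resp. $r$-type). Definitions are recalled in §2.

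### Previous results

The best previous result is due to Ishii, Ishikawa, Koda and Naoe [IIKN1, Theorem 1.1]: a positive flow-spine supports a contact structure, unique up to isotopy. In [IIKN2] they show that every contact structure arises in this way.

Without positivity little was known. A linear condition called *admissibility* is necessary for existence [IIKN1, §4]. If $M$ has a tight contact structure, then either existence or uniqueness fails for some flow-spine of $M$ [IIKN1, Theorem 4.3], but that argument does not say which. Handa and Ishikawa [HI] left open whether negative flow-spines support contact structures.

### New results

In §2 we define *strong admissibility*. It adds to the admissibility system one linear inequality for each edge and each vertex.

**Theorem 1.** *Let $P$ be a strongly admissible flow-spine of $M$.*

*(a) $P$ supports a contact structure $\xi_P$, unique up to isotopy.*

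*(b) Every flow carried by $P$, Reeb or not, is positively transverse to a contact structure isotopic to $\xi_P$.*

*Every positive flow-spine is strongly admissible. The inclusion is strict: any positive flow-spine gives rise, for every $k\ge1$, to a strongly admissible one with exactly $k$ vertices of $r$-type.*

Uniqueness comes from the following statement, which does not involve spines.

**Theorem 2.** *Let $\alpha,\alpha'$ be positive contact forms on $M$ with $\alpha'(R_\alpha)>0$. Then $\ker\alpha$ and $\ker\alpha'$ are isotopic.*

Colin [Co] proved that all contact structures in some $C^0$-neighbourhood of $\xi$ are isotopic to $\xi$. Theorem 2 says that one may take as neighbourhood all plane fields positively transverse to any given Reeb field of $\xi$. The proof uses no classification theorem for contact structures.

Finally, admissibility alone gives neither uniqueness nor existence.

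**Theorem 3.**

*(a) For every tight $(M,\xi)$ there is a flow-spine supporting both $\xi$ and an overtwisted contact structure.*

*(b) For every $N$ there is a flow-spine of $T^3$ supporting $N$ pairwise non-contactomorphic tight contact structures.*

*(c) Negative flow-spines are admissible. If $M$ is an L-space, for example $S^3$ or a lens space, no negative flow-spine of $M$ supports a contact structure.*

Part (a) shows that the non-uniqueness alternative of [IIKN1, Theorem 4.3] always occurs. Part (c) answers the question of Handa and Ishikawa for L-spaces. We do not characterize all flow-spines that support a unique contact structure.

Our proofs do not use [IIKN1, Theorem 1.1], so they also give an independent proof of it. This may be useful, because we could not verify one step of the original uniqueness argument. In the notation of that paper, the proof of Lemma 7.4 uses $d\eta=0$ on $N_D\setminus(\hat W\cup\check W)$. The definition of $\eta$ gives $d\eta=\tau'(w)\,dw\wedge(\eta_F-\eta_E)$ there, and this appears to be non-zero along the edges.

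## 2. Flow-spines and strong admissibility

We recall the definitions of [Is] and [IIKN1, §3] in the form we need. A flow-spine $P\subset M$ is a cooriented branched surface. In suitable positive coordinates it is locally a union of one, two or three smooth graphs $z=f_i(x,y)$, cooriented by $\partial_z$.

* Along an *edge* there are two graphs $f_1\le f_2$, with $f_1<f_2$ exactly over an open half-plane. The space between them is the *gap*. We orient the edge so that the gap is on its left.
* At a *vertex* there are three graphs $f_1\le f_2\le f_3$. The lower and upper gaps lie over half-planes with transverse boundary lines, called the *lower* and *upper strands*.

A vertex is of *$\ell$-type* if the coordinates can be chosen with the lower gap over $\{x>0\}$ and the upper gap over $\{y>0\}$. This is the model of [IIKN1, §5.2] rotated by $\pi$. Otherwise it is of *$r$-type*. The edges and vertices form the singular set $S(P)$. The components of $P\setminus S(P)$ are the *regions*, oriented by $dx\wedge dy$.

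The completion of $M\setminus P$ is a ball bounded by two discs, the *floor* $D$ and the *ceiling*, which meet in a cusp along the circle $E=\partial D$. The immersion $j:D\to P$ sends $E$ once along each oriented edge. So $E$ has two *passages* through each vertex $v$, namely $v^-$ on the lower strand and $v^+$ on the upper strand.

A vector field $X$, with flow $\varphi^t$, is *carried* by $P$ if it is positively transverse to $P$ and every orbit in $M\setminus P$ runs from floor to ceiling in finite time. The transit time $T:D\to[0,\infty)$ is smooth and positive on the interior, and $T$ and $dT$ vanish along $E$. We obtain coordinates
$$\operatorname{int}D\times(0,1)\cong M\setminus P,\qquad (p,w)\mapsto\varphi^{wT(p)}(j(p)),\tag{1}$$
in which $X=T^{-1}\partial_w$.

Write $\partial R=\sum_e\epsilon(R,e)\,e$ for the boundary of a region $R$. Let $e_0$ and $e_1$ be the passages at which an edge $e$ starts and ends.

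**Definition.** $P$ is *strongly admissible* if there are real numbers $x_e$ and $h(v^\pm)$ such that

* (A1) $\sum_e\epsilon(R,e)x_e>0$ for every region $R$;
* (A2) $x_e+h(e_1)-h(e_0)>0$ for every edge $e$;
* (A3) $h(v^+)>h(v^-)$ for every vertex $v$.

If there are no vertices, the $h$-terms are omitted. Condition (A1) alone is the admissibility of [IIKN1]. Conditions (A2) and (A3) will let us push $E$ off $P$ to a positively transverse knot.

For weights $\mu_R$ on the regions, put $c_e=-\sum_R\epsilon(R,e)\mu_R$. This is the weight of the single sheet on the right of $e$, minus the weights of the top and bottom sheets on its left. Let $m_v$ be the value of $c$ on the outgoing upper edge at $v$ minus its value on the incoming upper edge.

**Lemma 4.** *$P$ is strongly admissible if and only if $\mu=0$ is the only solution of $\mu\ge0$, $c\ge0$, $m\ge0$.*

*Proof.* By Gordan's theorem, (A1)–(A3) have no solution exactly when a non-trivial non-negative combination of the corresponding linear forms vanishes. Call the multipliers $\mu_R,c_e,m_v$. The vanishing of the coefficients of $x_e$ and $h(v^+)$ gives the above formulas for $c_e$ and $m_v$. The coefficient of $h(v^-)$ then vanishes because $\sum c_e e$ is a cycle. Finally, $\mu=0$ forces $c=m=0$. ∎

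These dual inequalities are close relatives of those used by Oertel and Świątkowski [OS] to construct contaminations carried by branched surfaces.

**Proposition 5.** *Positive flow-spines are strongly admissible.*

*Proof.* Suppose $\mu,c,m\ge0$. At a vertex, let $q_1,\dots,q_4$ be the weights of the four quadrants of the middle sheet. Let $t$ and $b$ be the weights of the top sheet over $\{y>0\}$ and the bottom sheet over $\{x>0\}$. The upper strand has direction $\partial_x$ and the lower strand has direction $-\partial_y$. The inequalities for the two incoming edges and for the vertex are
$$q_3-q_2\ge t,\qquad q_2-q_1\ge b,\qquad q_4-q_1\ge q_3-q_2 .$$
In particular $q_4-q_1\ge0$ and $q_2-q_1\ge0$.

Travel once around $E$. The weight of the top sheet of the current edge is unchanged at upper passages and jumps by $q_4-q_1$ at lower passages. The weight of the bottom sheet is unchanged at lower passages and jumps by $q_1-q_2$ at upper passages. Both weights return to their initial values, so all jumps vanish.

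Hence $t=b=0$ and $q_1=q_2=q_3=q_4$ at every vertex. The top weight is constant along $E$. It equals $t=0$ at upper passages and $q_1$ at lower passages, so all $q_i$ vanish. Every region is adjacent to a vertex, so $\mu=0$. ∎

## 3. Proof of Theorem 2

We study a vector field tangent to both contact structures, and a lift of it to $M\times\mathbb R$. This device is familiar for pairs of contact structures of opposite signs [Mi, ET, Ma]. Here the signs agree, and the Reeb condition will confine the obstruction to an isotopy to finitely many Legendrian knots. The following lemma deals with those knots.

**Lemma 6.** *Let $N=S^1\times[-\delta,\delta]^2$, with coordinates $(\theta,p,z)$ and contact structure $\zeta_0=\ker(dz+p\,d\theta)$. Let $\zeta$ be a contact structure on $N$ that is transverse to $\partial_z$ and equals $\zeta_0$ near $\partial N$. Then $\zeta$ is homotopic to $\zeta_0$ through contact structures equal to $\zeta_0$ near $\partial N$.*

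*Proof.* There is a unique vector field $\partial_p+k\,\partial_z$ tangent to $\zeta$, and $k=0$ near $\partial N$. Integrating it from $p=-\delta$ gives a diffeomorphism $\Psi(\theta,p,z)=(\theta,p,G)$ of $N$ with $G_z>0$. Near $p=-\delta$ and near $z=\pm\delta$ we have $G=z$. Near $p=\delta$ we have $G=g(\theta,z)$ for some function $g$.

Then $\Psi^*\zeta=\ker(dz+F\,d\theta)$, where $F_p>0$ by the contact condition, and $F=(p+G_\theta)/G_z$ near $\partial N$. For $s\in[0,1]$ put
$$G^s=(1-s)z+sG,\qquad F^s=\frac{(1-s)p+s\,g_zF}{1-s+s\,g_z}.$$
We have $G^s_z>0$ and $F^s_p>0$. Also $F^s=(p+G^s_\theta)/G^s_z$ near $\partial N$: near $p=\delta$ this follows from $g_zF=p+g_\theta$, and near the other faces both sides equal $p$. The images of $\ker(dz+F^sd\theta)$ under the diffeomorphisms $(\theta,p,G^s)$ form the required path. ∎

### Step 1. The lifted vector field

Rescale $\alpha'$ so that $\alpha'(R_\alpha)=1$, and let $\Omega=\alpha\wedge d\alpha$. Then
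$$\alpha'\wedge d\alpha=\Omega,\qquad\alpha'\wedge d\alpha'=a\Omega,\qquad\alpha\wedge d\alpha'=b\Omega$$
for functions $a>0$ and $b$. Define $Y$ by $\iota_Y\Omega=\alpha\wedge\alpha'$, and let $\psi^u$ be its flow. We have $\alpha(Y)=\alpha'(Y)=0$. Every 2-form $\omega$ satisfies
$$\iota_Y\omega=\frac{\alpha'\wedge\omega}{\Omega}\,\alpha-\frac{\alpha\wedge\omega}{\Omega}\,\alpha' .$$
Therefore
$$\mathcal L_Y\alpha=\alpha-\alpha',\qquad\mathcal L_Y\alpha'=a\alpha-b\alpha'.\tag{2}$$

On $M\times[0,\infty)$, with second coordinate $t$, put
$$\lambda=\alpha+t\alpha',\qquad q=1+(1+b)t+at^2,\qquad Z=Y+q\,\partial_t .$$
From (2) we get
$$\lambda(Z)=0,\qquad\mathcal L_Z\lambda=(1+at)\lambda.\tag{3}$$
For a function $\sigma\ge0$ on $M$, the form $\lambda_\sigma=\alpha+\sigma\alpha'$ satisfies
$$\lambda_\sigma\wedge d\lambda_\sigma=\big(q(\cdot,\sigma)-Y\sigma\big)\,\Omega.\tag{4}$$
So $\lambda_\sigma$ is a positive contact form exactly when $Z$ crosses the graph of $\sigma$ transversely upwards.

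Choose $0<t_0<L-1$ such that $q>0$ for $t\le t_0$ and for $t\ge L-1$. The forms $t^{-1}\alpha+\alpha'$ with $L+1\le t\le\infty$ are contact. Hence $\ker\lambda_{L+1}$ is isotopic to $\ker\alpha'$.

### Step 2. The trapped set

Let $\tilde\Lambda$ be the union of the orbits of $Z$ that stay in $M\times[0,L+1]$ for all time. It is compact and lies in $M\times[t_0,L-1]$. Its projection $\Lambda\subset M$ is compact and $Y$-invariant.

*Claim: $\Lambda$ is a finite union of hyperbolic repelling closed orbits of $Y$.*

At a zero of $Y$ we have $\alpha=\alpha'$, so $a=b$ and $q=(1+t)(1+at)>0$. Hence $\Lambda$ contains no zero of $Y$.

Take an orbit $(p(u),t(u))$ in $\tilde\Lambda$ and a vector $V(u)=d\psi^u(V(0))$ along $p(u)$. Set $A=\alpha(V)$ and $B=(\alpha+t\alpha')(V)$. By (2) and (3),
$$\dot A=\Big(1+\frac1t\Big)A-\frac Bt,\qquad\dot B=(1+at)B .$$
Choose a constant $C$ with $4Cat_0^2\ge1$ on $M$. Then
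$$\frac12\frac{d}{du}(A^2+CB^2)=A^2+CB^2+\frac{A^2-AB+Cat^2B^2}{t}\ \ge\ A^2+CB^2 .$$
Over $\tilde\Lambda$, the expression $(A^2+CB^2)^{1/2}$ is a norm on $TM/\mathbb RY$, uniformly equivalent to a fixed one. So the flow of $Y$ uniformly expands the whole normal bundle along $\Lambda$.

Consequently, the backward holonomy along any orbit in $\Lambda$ is defined for all time on normal discs of a fixed small radius, and contracts them exponentially. Let $x\in\Lambda$, and let $y$ lie in a minimal subset of the $\omega$-limit set of $x$. A sufficiently late and close backward return of $y$ gives a contraction of the normal disc at $y$ into itself. Its fixed point lies on a hyperbolic repelling closed orbit $\gamma$, to which $y$ is backward asymptotic.

Thus $\gamma$ lies in the $\omega$-limit set of $x$. Since $\gamma$ has arbitrarily small backward invariant neighbourhoods, $x\in\gamma$. So $\Lambda$ is a compact union of repelling closed orbits. Each has a neighbourhood meeting no other closed orbit, so there are finitely many. This proves the claim.

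### Step 3. Passing over the trapped set

The components of $\Lambda$ are Legendrian for $\ker\alpha$. By the Legendrian neighbourhood theorem for contact forms, they have disjoint neighbourhoods $N_i$ as in Lemma 6, with $\alpha=dz+p\,d\theta$ and $R_\alpha=\partial_z$.

Near $\Lambda$ choose a Lyapunov function $\rho\ge0$ that vanishes exactly on $\Lambda$ and has $Y\rho>0$ off $\Lambda$. Take $\rho_1>0$ such that $\{\rho\le\rho_1\}$ is compact and lies in the interior of $\bigcup N_i$.

Put $\sigma=f(\rho)$, extended by zero, where $f$ is non-increasing, equals $L$ on $[0,\rho_1/2]$, and vanishes on $[\rho_1,\infty)$. Then $-Y\sigma\ge0$. If $f$ is steep enough where $t_0\le f\le L-1$, expression (4) is positive everywhere.

The contact form $\lambda_\sigma$ is positive on $R_\alpha$, and equals $\alpha$ outside a compact subset of $\bigcup\operatorname{int}N_i$. By Lemma 6, $\ker\lambda_\sigma$ is isotopic to $\ker\alpha$.

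### Step 4. The product region

The compact region $W=\{\sigma\le t\le L+1\}$ misses $\tilde\Lambda$. So it contains no complete orbit of $Z$ and, by passing to limit sets, no half-orbit. Every orbit therefore crosses $W$ from bottom to top.

The resulting holonomy is a diffeomorphism $\Phi(p)=\psi^{\tau(p)}(p)$ of $M$, where $\tau$ is the smooth crossing time. By (3) it maps $\ker\lambda_\sigma$ to $\ker\lambda_{L+1}$, preserving coorientations.

For $s\in[0,1]$, the Jacobian of $\Phi_s(p)=\psi^{s\tau(p)}(p)$ has the sign of $1+sY\tau$. The function $1+Y\tau$ never vanishes, and equals $1$ at a maximum of $\tau$, so it is positive. Each $\Phi_s$ is thus a local diffeomorphism of degree one, hence a diffeomorphism. So $\Phi$ is isotopic to the identity, and we have isotopies
$$\ker\alpha\simeq\ker\lambda_\sigma\simeq\ker\lambda_{L+1}\simeq\ker\alpha'.\qquad∎$$

## 4. Proof of Theorem 1

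**Lemma 7.** *Any two vector fields $X_0,X_1$ carried by a flow-spine $P$ are joined by a smooth path of vector fields carried by $P$.*

*Proof.* Use the coordinates (1) of $X_0$, and put $t=wT$. Since $dT=0$ along $E$, the form $T\,dw=dt-w\,dT$ extends continuously to the completed ball. Along the boundary it is a positive conormal of $P$, so it is uniformly positive on $X_1$ near the boundary.

Let $\chi$ be a cutoff function equal to $1$ near $P$ and supported close to $P$. Then $dw$ is bounded below by a positive constant on the fields $(1-s\chi)X_0+s\chi X_1$. These fields are therefore carried by $P$. So we may assume that $X_0=X_1$ near $P$, and we use the coordinates (1) of this new $X_0$.

Let $\mathcal G$ be the group of diffeomorphisms of $D\times[0,1]$ that are the identity near $D\times\{0\}\cup\partial D\times[0,1]$ and have the form $(\phi(p),w)$ near $D\times\{1\}$. Parametrizing the orbits of $X_1$ gives $F\in\mathcal G$ such that $F_*\partial_w$ is a positive multiple of $X_1$.

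The group $\mathcal G$ is the pseudo-isotopy group of the 2-disc. It is connected because $\pi_0\mathrm{Diff}(D^2,\partial)$ and $\pi_0\mathrm{Diff}(D^3,\partial)$ are trivial [Sm, Ce]. A path $F_s$ from the identity to $F$ gives carried fields $T^{-1}(F_s)_*\partial_w$. They join $X_0$ to a positive multiple of $X_1$, and a rescaling completes the path. ∎

**Proposition 8.** *Let $P$ be strongly admissible, and let $X_s$, $s\in[0,1]$, be a smooth family of vector fields carried by $P$. There is a smooth family of contact forms $\alpha_s$ such that $\alpha_s(X_s)>0$ and $P$ carries $R_{\alpha_s}$.*

As in [IIKN1], the construction adapts that of Thurston and Winkelnkemper [TW].

*Proof.* We write $X$ for $X_s$. By compactness, all discs, cutoff functions and constants below can be chosen independently of $s$.

Call a form $\beta$ *basic* if $\iota_X\beta=\iota_Xd\beta=0$. Around any point of $P$ take a small disc $\Delta$ in a sheet, using the middle sheet at a vertex. For suitable $\varepsilon$, the *box* $\varphi^{[-\varepsilon,\varepsilon]}(\Delta)$ meets $P$ in a local model, its top and bottom miss $P$, and it meets $S(P)$ only in $\Delta$. A compactly supported form on $\operatorname{int}\Delta$, pulled back along $X$ and extended by zero, is a smooth basic form near $P$.

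Adding a coboundary to $x$, we may assume $h(v^-)=0<h(v^+)$. Take disjoint boxes at the vertices, with basic bump functions $g_v\ge0$ satisfying $g_v(v)=h(v^+)$. Let $g:E\to\mathbb R$ equal $g_v$ on the upper strand in each of these boxes, and $0$ elsewhere. By (A2) there is a positive 1-form $\nu$ on $E$ with
$$\int_e(\nu-dg)=x_e\quad\text{for every edge }e .$$

**Step 1: a basic 1-form $\beta$ near $P$ with $\beta|_E=\nu-dg$ and $d\beta>0$ on $P$.**

Split $\nu-dg$ into pieces $k(x)\,dx$, each supported on a strand $\{y=0\}$ in some disc $\Delta$. Choose the coordinates so that the other strand, if present, is $\{x=0\}$. Let $\chi\ge0$ be a narrow bump function equal to $1$ near $0$. The sum of the basic forms $k(x)\chi(y)\,dx$ has the required restriction to $E$.

The basic form $-y\chi(x)\chi(y)\,dx$ restricts to zero on $E$. Its differential along $\{y=0\}$ is $\chi(x)\,dx\wedge dy$. Add large multiples of such forms, first at the vertices, and then at finitely many edge points with supports away from the vertices. This makes $d\beta>0$ near $S(P)$.

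On each region, $\int_Rd\beta>0$ by Stokes' theorem and (A1). Choose a positive area form on $R$ that has this integral and equals $d\beta$ near $S(P)$. It differs from $d\beta$ by the differential of a compactly supported 1-form on $R$, whose basic extension we add to $\beta$. A correction that makes $d\beta$ positive for one value of $s$ does so for nearby values. These corrections can therefore be combined by a partition of unity in $s$.

**Step 2: a transverse push-off of $E$.**

Cover $P$ by finitely many boxes, with flow-time coordinates $t_i$. Choose basic bump functions $\chi_i\ge0$ in them with $\sum\chi_i>0$ on $P$. The function $z_0=\sum\chi_it_i$ has $Xz_0>0$ on $P$. Multiply it by a small positive constant so that $\nu+dz_0>0$ on $E$. Fix a neighbourhood $U$ of $P$ on which all these objects are smooth, $Xz_0>0$, and $dz_0\wedge d\beta>0$.

Use the coordinates (1), with polar coordinates $(r,\vartheta)$ on the unit disc $D$. Choose $r_1<1$ with $\{r\ge r_1\}\subset U$. For $r_1<r_0<1$ let
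$$K=\{r=r_0,\ w=1/2\}.$$
As $r_0\to1$, the curve $K$ converges to $j|_E$ in $C^1$.

In the box at a vertex $v$, the flow time $t_v$ from the middle sheet is positive on the upper strand of $K$ and negative on the lower strand. Given $r_0$, choose a smooth non-decreasing function $H$ such that $H(t_v)=1$ on the upper strands and $H(t_v)=0$ on the lower strands. Put
$$z=z_0+\sum_vg_vH(t_v).$$
Then $Xz>0$ on $U$, and $(\beta+dz)|_K\to\nu+dz_0$ as $r_0\to1$. So we can fix $r_0$, and then a small $\delta$ with $0<\delta<r_0-r_1$, such that
$$(\beta+dz)(\partial_\vartheta)>0\quad\text{on }\{r_0-\delta\le r\le r_0,\ |w-\tfrac12|\le2\delta\}.\tag{5}$$

**Step 3: extension over the ball.**

Let $\beta_-$ and $\beta_+$ be the forms on $D$ induced by $\beta$ on the floor and on the ceiling. They have $d\beta_\pm>0$ and agree for $r\ge r_1$.

Choose a positive function on the ball that equals $\partial_wz$ for $r\ge r_1$ and near the floor and ceiling. Integrating it from the floor and from the ceiling gives functions $z_-$ and $z_+$ with $\partial_wz_\pm>0$. Both equal $z$ for $r\ge r_1$. Moreover $z_-=z$ near the floor and $z_+=z$ near the ceiling.

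Let $\tau(w)$ increase from $0$ to $1$ on $|w-\frac12|\le\delta$ and be locally constant elsewhere. The form
$$\alpha^0=(1-\tau)\beta_-+\tau\beta_++d\big((1-\tau)z_-+\tau z_+\big)$$
equals $\beta+dz$ near $P$ and for $r\ge r_1$, so it is smooth on $M$. It satisfies $dw\wedge d\alpha^0>0$ on $M\setminus P$.

Outside $Q=\{r\le r_1,\ |w-\frac12|\le\delta\}$, it is locally a basic form with positive differential plus the differential of a function increasing along $X$. So there it is a contact form whose Reeb field is a positive multiple of $X$.

Let $\rho(r)$ be non-increasing, equal to $1$ for $r\le r_0-\delta$ and to $0$ for $r\ge r_0$. Let $\kappa(w)\ge0$ equal $1$ for $|w-\frac12|\le\delta$ and vanish for $|w-\frac12|\ge2\delta$. Set
$$\alpha=\alpha^0+C\rho\kappa\,dw .$$
Then
$$\alpha\wedge d\alpha=\alpha^0\wedge d\alpha^0+C\rho\kappa\,dw\wedge d\alpha^0-C\rho'\kappa\,\alpha^0(\partial_\vartheta)\,dr\wedge d\vartheta\wedge dw .$$
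The first term is positive outside $Q$. The second is non-negative, and positive on the compact set $Q$. The third is non-negative by (5). So for large $C$ the form $\alpha$ is contact, and likewise $\alpha(X)>0$.

Finally, $R_\alpha$ is a positive multiple of $X$ outside a compact subset of $M\setminus P$. It also satisfies $dw(R_\alpha)>0$, because $dw\wedge d\alpha=dw\wedge d\alpha^0>0$. Hence $P$ carries $R_\alpha$. ∎

**Proof of Theorem 1.** Proposition 8, applied to a constant family, gives existence.

Suppose that $P$ carries Reeb fields $X_0$ and $X_1$ of contact structures $\xi_0$ and $\xi_1$. Join them by Lemma 7 and apply Proposition 8. Since $\alpha_i(X_i)>0$, Theorem 2 gives $\xi_i\simeq\ker\alpha_i$ for $i=0,1$. The path $\alpha_s$ then gives $\xi_0\simeq\xi_1$. This proves (a). Part (b) follows from (a) and Proposition 8.

Positive flow-spines are strongly admissible by Proposition 5. It remains to construct the non-positive examples.

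Take a positive $P$, a carried field $X$, and the form $\beta$ of Step 1. In the box at a vertex $v$, replace $f_3$ by $f_2+(f_3-f_2)\circ\phi^{-1}$. Here $\phi$ is a diffeomorphism of the plane, supported in a small disc, that makes the upper strand cross the lower strand transversely $2k+1$ times. The result is a flow-spine $P'$ carrying $X$. The types of the crossings alternate, so exactly $k$ of them are of $r$-type.

Scale $\phi$ down so that $P'\subset U$, and put $x'_e=\int_e\beta$. Stokes' theorem gives (A1). Along each of the two strands, give the successive new passages the heights $h(v^\pm)+i\delta$, for $i=0,\dots,2k$ and a small $\delta>0$. As $\phi$ is scaled down further, $x'_e\to0$ on the new short edges and $x'_e\to x_e$ on the others. So (A2) and (A3) eventually hold. ∎

## 5. Proof of Theorem 3

### A criterion for sharing a flow-spine

We use Ishii's construction of flow-spines [Is]. Let $X$ be a non-singular vector field. Any finite family of disjoint transverse discs can be enlarged, by adding small discs and thin bands, to a transverse disc $\Sigma$ whose interior meets every orbit. Put $\partial\Sigma$ in general position and flow it forward until it first meets $\Sigma$. After the resulting wall is slightly tilted and smoothed, its union with $\Sigma$ is a flow-spine carrying $X$.

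The wall reaches $\Sigma$ from below. So the spine can be taken to contain the original discs and to miss a thin collar above them.

**Lemma 9.** *Let $X_0,\dots,X_N$ be non-singular vector fields on $M$ that agree outside a compact subset $C$ of an open set $U$. Suppose that a function $v:U\to\mathbb R$ satisfies $X_nv>0$ for all $n$. Then there are diffeomorphisms $f_n$ isotopic to the identity, with $f_0=\mathrm{id}$, and one flow-spine carrying every $(f_n)_*X_n$.*

*Proof.* After shrinking $U$ and rescaling the fields, assume $X_nv=1$. Let $\varphi_n$ be the flow of $X_n$, and let $C'\subset U$ be a compact neighbourhood of $C$.

Choose closely spaced levels $c_0<\dots<c_k$ with $v(C')\subset(c_0,c_k)$. The part of $C'$ between $c_i$ and $c_{i+1}$ then lies in a product $\operatorname{int}S_i\times[c_i,c_{i+1}]$ swept out by $X_0$, where $S_i$ is a compact surface in the level $c_i$.

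Conjugate $X_n$ by the level-preserving diffeomorphism $\varphi_0^{u(v)}\circ\varphi_n^{-u(v)}$. Here $u$ is a uniformly small function equal to $v-c_i$ near each $c_i$. This diffeomorphism is supported in $C'$, and scaling $u$ isotopes it to the identity. Afterwards $X_n=X_0$ near the levels $c_i$ and outside $C'$.

On each product, $X_n$ now generates a compactly supported isotopy $g^v$ of $\operatorname{int}S_i$, stationary near its ends. By the fragmentation lemma [Ba, Chapter 2], it is homotopic relative to its ends to a concatenation $\hat g^v$ of isotopies supported in discs. We let all these isotopies, for all $n$, take place in pairwise disjoint time intervals. Conjugate $X_n$ by
$$(p,v)\mapsto(\hat g^v(g^v)^{-1}p,\ v),$$
which is isotopic to the identity.

Now all the fields agree with $X_0$ outside the interiors of finitely many disjoint flow boxes $Q_j=\Delta_j\times[a_j,b_j]$ of $X_0$. Inside these boxes, their orbits run from bottom to top.

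Apply Ishii's construction to $X_0$ and to slightly enlarged copies of the discs $\Delta_j\times\{a_j-\varepsilon\}$. Then stretch the thin collars above these discs by a diffeomorphism preserving the orbits of $X_0$. We obtain a flow-spine $P$ carrying $X_0$ that contains each $\Delta_j\times\{a_j-\varepsilon\}$ and misses each $\Delta_j\times(a_j-\varepsilon,b_j]$.

Each $X_n$ equals $X_0$ near $P$. An orbit of $X_n$ in $M\setminus P$ can enter a box only directly after leaving $P$. So it crosses at most one box, once, and otherwise follows $X_0$. Hence $P$ carries $X_n$. ∎

### Adding torsion

Suppose that $M$ contains $T^2\times[-2,2]$, with positive coordinates $(x,y,z)$, on which
$$\xi=\ker(\cos\theta\,dx-\sin\theta\,dy),\qquad\theta=\theta(z),\quad\theta'>0 .$$
Let $k(z)$ be non-decreasing, equal to $0$ for $z\le-\frac14$ and to $1$ for $z\ge\frac14$. Let $\xi_n$ be the contact structure obtained by replacing $\theta$ with $\theta_n=\theta+2\pi nk$.

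**Proposition 10.** *For every $N$, there is a flow-spine that supports $\xi=\xi_0$ and contact structures isotopic to $\xi_1,\dots,\xi_N$.*

*Proof.* We first make the contact forms close to $dz$ and equal to one another over a disc in $T^2$. We then rescale them so that Lemma 9 applies.

Put
$$\gamma_n=(\theta_n')^{-1/2}(\cos\theta_n\,dx-\sin\theta_n\,dy)=a_n\,dx+b_n\,dy,$$
so that $a_n'b_n-a_nb_n'=1$. Extend all the $\gamma_n$ over $M$ by the same contact form. Let $s(z)$ equal $1$ on $[-1,1]$ and have support in $(-2,2)$. The form
$$A_n=s\,dz+\varepsilon\gamma_n$$
satisfies $A_n\wedge dA_n=\varepsilon^2\gamma_n\wedge d\gamma_n$. Scaling $s$ to zero shows that $\ker A_n\simeq\xi_n$.

Below, $|z|\le1$, primes denote $\partial_z$, and all estimates hold in every $C^r$-norm as $\varepsilon\to0$, for $n\le N$.

Choose small concentric discs $\Delta_0\subset\Delta_1\subset\Delta_2$ in $T^2$, on which $x,y$ are real coordinates. For $i=0,1$, let $\chi_i$ be a cutoff function equal to $1$ on $\Delta_i$ and supported in the interior of $\Delta_{i+1}$. Define
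$$l_n=a_nx+b_ny,\qquad Z_n=z+\chi_1\big(\varepsilon l_n+\tfrac12\varepsilon^2l_nl_n'\big).$$
Over $\Delta_1$, expansion gives
$$Z_n'A_n-dZ_n=\tfrac12\varepsilon^2(l_n'\gamma_n-l_n\gamma_n')+O(\varepsilon^3)=\tfrac12\varepsilon^2(x\,dy-y\,dx)+O(\varepsilon^3).\tag{6}$$

Let $G_n(x,y,z)=(x,y,Z_n)$ and $F_n=G_n^{-1}\circ G_0$. The diffeomorphism $F_n$ is $O(\varepsilon)$-close to the identity, and equals it for $|z|\ge\frac14$. Put
$$\tilde A_n=F_n^*(Z_n'A_n)/Z_0',$$
extended by $A_0$ over the rest of $M$. The leading term on the right of (6) does not depend on $n$, so $\tilde A_n=A_0+O(\varepsilon^3)$ over $\Delta_1$.

Since $A_0\wedge dA_0=\varepsilon^2dx\wedge dy\wedge dz$, for small $\varepsilon$ the straight path from $\tilde A_n$ to
$$B_n=\tilde A_n+\chi_0(A_0-\tilde A_n)$$
consists of contact forms. Thus $\ker B_n\simeq\xi_n$. Moreover $B_n=dz+O(\varepsilon)$ for $|z|\le1$, and all the $B_n$ agree outside
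$$C=(T^2\setminus\operatorname{int}\Delta_0)\times[-\tfrac14,\tfrac14].$$

Let $\Delta$ be a closed disc in $\operatorname{int}\Delta_0$. The surface $T^2\setminus\operatorname{int}\Delta$ is a disc with two untwisted bands, so it immerses in the plane. Choose an immersion $(v,u)$ with $u>0$ and $dv\wedge du>0$. Regard $u$ and $v$ as functions on $U=(T^2\setminus\Delta)\times(-1,1)$, and extend $u$ to a positive function on $M$.

The Reeb fields $X_n$ of the forms $uB_n$ agree outside $C$. On $U$,
$$dv\wedge d(uB_n)=dv\wedge du\wedge dz+O(\varepsilon)>0,$$
so $X_nv>0$. Lemma 9 gives one flow-spine supporting structures isotopic to all the $\xi_n$. Moving the spine by an isotopy, we may assume that it supports $\xi_0$ itself. ∎

**Proof of Theorem 3.**

(a) Take $T^2\times[-2,2]$ between two concentric tori in a standard neighbourhood of a transverse knot. Then $\xi_1$ is the full Lutz twist of $\xi$, which is overtwisted. Apply Proposition 10.

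(b) Take $\xi=\ker(\cos z\,dx-\sin z\,dy)$ on $T^3=(\mathbb R/2\pi\mathbb Z)^3$. Then $\xi_n$ is isotopic to $\ker(\cos((n+1)z)\,dx-\sin((n+1)z)\,dy)$. By the theorem of Giroux and Kanda (see [Ka]), these structures are tight and pairwise non-contactomorphic. Apply Proposition 10.

(c) A negative flow-spine $P$ of $M$ is a positive flow-spine of $-M$. Reversing the orientation of $M$ reverses both regions and edges, so it leaves (A1) unchanged. Hence $P$ is admissible by Proposition 5.

Suppose that $P$ carries $R_\alpha$ for a positive contact form $\alpha$ on $M$. By Theorem 1(b) applied to $-M$, there is a positive contact structure $\zeta$ on $-M$ transverse to $R_\alpha$. Orient $\zeta$ so that $d\alpha|_\zeta>0$. Then $([0,1]\times M,\,d(e^t\alpha))$ is a connected weak symplectic filling of $(M,\ker\alpha)\sqcup(-M,\zeta)$. But an L-space has no weak symplectic semi-filling with disconnected boundary [OSz, Theorem 1.4]. ∎

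## References

[Ba] A. Banyaga, *The Structure of Classical Diffeomorphism Groups*, Kluwer, 1997.

[Ce] J. Cerf, *Sur les difféomorphismes de la sphère de dimension trois ($\Gamma_4=0$)*, Lecture Notes in Math. 53, 1968.

[Co] V. Colin, Stabilité topologique des structures de contact en dimension 3, *Duke Math. J.* 99 (1999).

[ET] Y. Eliashberg and W. Thurston, *Confoliations*, Univ. Lecture Ser. 13, AMS, 1998.

[HI] S. Handa and M. Ishikawa, S-stable foliations on flow-spines with transverse Reeb flow, arXiv:2002.09081.

[IIKN1] I. Ishii, M. Ishikawa, Y. Koda and H. Naoe, Positive flow-spines and contact 3-manifolds, *Ann. Mat. Pura Appl.* (2023); arXiv:1912.05774.

[IIKN2] I. Ishii, M. Ishikawa, Y. Koda and H. Naoe, Positive flow-spines and contact 3-manifolds, II, arXiv:2304.09635.

[Is] I. Ishii, Flows and spines, *Tokyo J. Math.* 9 (1986).

[Ka] Y. Kanda, The classification of tight contact structures on the 3-torus, *Comm. Anal. Geom.* 5 (1997).

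[Ma] T. Massoni, Taut foliations and contact pairs in dimension three, preprint, 2024.

[Mi] Y. Mitsumatsu, Anosov flows and non-Stein symplectic manifolds, *Ann. Inst. Fourier* 45 (1995).

[OS] U. Oertel and J. Świątkowski, A contamination carrying criterion for branched surfaces, arXiv:math/0307276.

[OSz] P. Ozsváth and Z. Szabó, Holomorphic disks and genus bounds, *Geom. Topol.* 8 (2004).

[Sm] S. Smale, Diffeomorphisms of the 2-sphere, *Proc. Amer. Math. Soc.* 10 (1959).

[TW] W. Thurston and H. Winkelnkemper, On the existence of contact forms, *Proc. Amer. Math. Soc.* 52 (1975).
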